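# A short, self-contained classification of radial solutions of the Emden–Fowler equation on hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Bonforte–Gazzola–Grillo–Vázquez classification of radial solutions of $\Delta u+|u|^{p-1}u=0$ on $\mathbb H^n$, in the supercritical, subcritical and sublinear ranges. The original proof quotes existence and uniqueness of the ground state, uniqueness in balls, a decay estimate and a Euclidean oscillation theorem. Ours uses only basic ODE theory.

## 1. The theorem, earlier proofs, and what is new

Let $n\ge2$, $m=n-1$ and $p_*=\frac{n+2}{n-2}$, with $p_*=\infty$ if $n=2$. The radial solutions of $\Delta u+|u|^{p-1}u=0$ on $\mathbb H^n$ are the solutions $u=u_\alpha$ of

$$u''+m(\coth r)\,u'+|u|^{p-1}u=0,\qquad u(0)=\alpha,\quad u'(0)=0. \tag{1}$$

The equation is odd in $u$, so we take $\alpha>0$. For $p>1$, call $u$ **fast** if $e^{mr}u(r)$ has a finite nonzero limit as $r\to\infty$. Call it **slow** if

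$$r^{\frac1{p-1}}|u|\to\Big(\frac{n-1}{p-1}\Big)^{\frac1{p-1}},\qquad \frac{u'}{u}\to0,\qquad \frac{u''}{u'}\to0 .$$

**Theorem.** All solutions of (1) are global, and the following hold.

**(A)** If $p>1$, every $u_\alpha$ has finitely many zeros, all simple, and is either fast or slow. Fast solutions belong to $H^1(\mathbb H^n)$. Slow solutions belong to $L^q(\mathbb H^n)$ only for $q=\infty$.

**(B)** If $p\ge p_*$, every $u_\alpha$ is positive and slow.

**(C)** If $1<p<p_*$, there is exactly one positive fast solution $U=u_{\alpha_0}$, and it is decreasing. Moreover:

1. For $\alpha<\alpha_0$, the solution $u_\alpha$ is positive and slow, and meets $U$ exactly once.
2. For $\alpha>\alpha_0$, it has a first zero $r_\alpha$, and $\alpha\mapsto r_\alpha$ is a decreasing bijection of $(\alpha_0,\infty)$ onto $(0,\infty)$.
3. For each $k\ge0$ there is a fast solution with exactly $k$ zeros, and an open interval of $\alpha$ for which $u_\alpha$ is slow with exactly $k$ zeros. The number of zeros tends to infinity with $\alpha$.

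**(D)** If $0<p<1$, every solution with $\alpha>0$ changes sign infinitely often, and

$$\liminf_{r\to\infty}e^{\frac{mr}{p+1}}u(r)<0<\limsup_{r\to\infty}e^{\frac{mr}{p+1}}u(r).$$

This contains all four theorems of Bonforte, Gazzola, Grillo and Vázquez [BGGV]. In the numbering of their arXiv version:

- Theorem 2.1 follows from (A) and (B).
- Theorem 2.3 follows from (A) and (C1).
- In Theorem 2.4, the first assertion and (i) are (C2), items (ii) and (v) follow from (A), and items (iii) and (iv) follow from (A) and (C3).
- Theorem 2.6 is (D).

### Earlier proofs

The proof in [BGGV] has fourteen lemmas and relies on three other papers:

- Mancini and Sandeep [MS], for existence and uniqueness of $U$, uniqueness in balls, and the single intersection in (C1);
- Bhakta and Sandeep [BS], for exponential decay of $H^1$ solutions;
- Pucci and Serrin [PS], for oscillation of Euclidean solutions.

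Berchio, Ferrero and Grillo [BFG] extended the results on positive solutions to Riemannian models by similar methods. Bandle and Kabeya [BK] also studied positive solutions. Hasegawa [H] classified solutions of a weighted equation and obtained fast sign-changing solutions.

Another route is to transform the problem into a weighted Euclidean equation and quote a structure theorem, such as those of Kawano, Yanagida and Yotsutani [KYY] or Yanagida [Y]. Ioku and Toyoshima (see the account in [JZ]) and Mederski [M] use such reductions for related equations. The uniqueness argument then lies in the quoted theorem.

### What is new

The contribution is the proof, which quotes none of these results.

| Step | In [BGGV] | Here |
|---|---|---|
| Decay rates | Iterated exponential bounds, extrema of two quotients, separate arguments for three classes of solutions, and [BS] | One Riccati equation, for all solutions and all $p>1$ |
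| Existence of $U$ | Variational, from [MS] | A by-product of counting zeros |
| Large $\alpha$ | Blow-up and [PS] | A direct estimate (Lemma 3) |
| Uniqueness, threshold, single intersection, monotonicity of $r_\alpha$ | Three results of [MS], Sturm comparison and lap numbers | One first-order differential inequality (Lemma 4) |

The main new step is Lemma 4, which compares two solutions at the times when their logarithmic slopes agree.

Several ingredients are known. The Green function is used as a coordinate in [V, JZ]. Identity (6) is a Pohozaev identity of the kind used in [KYY]. The concavity of the function $h$ below is used by Badalucco [B] for a different nonlinearity, and corresponds to the monotonicity of $rK'/K$ in [Y]. Lemma 1 is a Riccati form of a non-oscillation argument in [BGGV]. The zero counting follows the scheme of McLeod, Troy and Weissler [MTW], and Lemma 4 is in the spirit of the sliding method [BN].

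## 2. Set-up

With $S=\sinh^m r$, equation (1) reads

$$(Su')'=-S|u|^{p-1}u. \tag{2}$$

Thus $u'<0$ for $r>0$ up to the first zero of $u$, and $u'\sim-\alpha^pr/n$ as $r\to0$.

The usual contraction argument for the integrated form of (2) gives local existence. For $p>1$ one also has uniqueness, hence simplicity of zeros, and continuous dependence on $\alpha$ in $C^1$ on bounded intervals. For $p<1$ we do not need uniqueness.

**Energy.** The function $F=\frac12u'^2+\frac1{p+1}|u|^{p+1}$ satisfies $F'=-m(\coth r)u'^2\le-mu'^2$. So $u$ and $u'$ are bounded, $u$ is global, and $\int_0^\infty u'^2\,dr<\infty$. Since $u''$ is bounded for $r\ge1$, we get $u'\to0$. As $F$ converges, $u$ has a limit $\ell$. Then $|u''|\to|\ell|^p$, which forces $\ell=0$. Hence

$$F\ \text{decreases to }0\quad\text{as }r\to\infty. \tag{3}$$

**A new variable.** Put

$$G(r)=\int_r^\infty\frac{ds}{S(s)},\qquad t=-\log G,\qquad h=SG,\qquad \kappa=h'=mh\coth r-1 .$$

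As $r$ runs over $(0,\infty)$, $t$ runs over $\mathbb R$, with $dr/dt=h$ and $e^t=S/h$. The substitution $\sinh s=y\sinh r$ gives

$$h=\int_1^\infty\frac{dy}{y^m\sqrt{y^2+\sinh^{-2}r}},\qquad 1+\kappa=\int_1^\infty\frac{m\,dy}{y^m\sqrt{1+(y^2-1)\tanh^2r}} .$$

Both integrands are monotone in $r$, and we read off:

$$h\ \text{increases from }0\text{ to }\tfrac1m,\qquad 1+4\kappa\ \text{strictly decreases from }p_*\text{ to }1. \tag{4}$$

From now on, arguments of functions are values of $t$ unless stated otherwise. A dot denotes $d/dt=h\,d/dr$, and a prime still denotes $d/dr$. Since $\ddot u=h^2u''+\kappa hu'$, equation (1) becomes

$$\ddot u+\dot u+h^2|u|^{p-1}u=0,\qquad \dot h=\kappa h. \tag{5}$$

**The Pohozaev function.** Let

$$P=e^t\Big(\dot u^2+u\dot u+\tfrac2{p+1}h^2|u|^{p+1}\Big)=S\Big(hu'^2+uu'+\tfrac2{p+1}h|u|^{p+1}\Big).$$

Differentiating the first expression with (5) gives $\dot P=\big(\frac{2+4\kappa}{p+1}-1\big)e^th^2|u|^{p+1}$. That is,

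$$P'=\frac{1+4\kappa-p}{p+1}\,S|u|^{p+1},\qquad P|_{r=0}=0. \tag{6}$$

By (4), parts (B), (C) and (D) are exactly the cases where $p$ lies above, inside and below the range of $1+4\kappa$.

**The Riccati system.** Put $V=h^2|u|^{p-1}$ and $\xi=-\dot u/u$. Where $u\neq0$, equation (5) gives

$$\dot\xi=V-\xi(1-\xi),\qquad \dot V=\big(2\kappa-(p-1)\xi\big)V. \tag{7}$$

Both $\xi$ and $V$ tend to $0$ as $t\to-\infty$. At a simple zero of $u$, the function $\xi$ tends to $+\infty$ from the left and to $-\infty$ from the right.

## 3. Proof of (A), (B) and (D)

**Lemma 1.** *Let $p>1$, and suppose $V<\frac14$ on $[T,\infty)$. If $u(T)=0$ or $\xi(T)<\frac12$, then $u\ne0$ and $\xi<\frac12$ on $(T,\infty)$.*

*Proof.* In both cases $\xi<\frac12$ just after $T$. It cannot reach $\frac12$, because there $\dot\xi=V-\frac14<0$. So it cannot tend to $+\infty$, and $u$ has no further zero. ∎

**Proof of (A).** By (3), $V\to0$ as $t\to\infty$. So Lemma 1 shows that $u$ has finitely many zeros. Changing its sign if necessary, assume $u>0$ for large $t$. For these $t$ we have $\xi<1$. Otherwise $\dot\xi>\xi(\xi-1)$ would push $\xi$ above $1$ and then to $+\infty$ in finite time.

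We claim that $\xi\to1$ or $\xi\to0$. If $\xi\not\to1$, take any $\varepsilon\in(0,\frac12)$ with $\liminf\xi<1-\varepsilon$. Once $V<\varepsilon/4$, equation (7) gives

$$\dot\xi<-\varepsilon/4\ \text{ where }\ \varepsilon\le\xi\le1-\varepsilon,\qquad \dot\xi>\varepsilon\ \text{ where }\ \xi\le-\varepsilon .$$

So $\xi$ enters $[-\varepsilon,\varepsilon]$ and stays there. This proves the claim.

*Case $\xi\to1$.* Then $u'/u=-\xi/h\to-m$, so $(\log(Su^p))'\to m(1-p)<0$. Thus $Su^p$ is integrable at infinity, and $Su'$ has a finite limit by (2). So does $e^tu=-Su'/\xi$. The latter limit is positive, because $\xi<1$ makes $e^tu$ increasing. Since $e^t=S/h$ is asymptotic to a positive multiple of $e^{mr}$, the solution is fast. Also $u,u'=O(e^{-mr})$, so $u\in H^1(\mathbb H^n)$, and

$$P\to0\ \text{ as }t\to\infty\quad\text{for every fast solution.} \tag{8}$$

*Case $\xi\to0$.* Then $u'/u\to0$. So $Su^q\to\infty$ for every $q\in(0,\infty)$, and $u\notin L^q(\mathbb H^n)$. By l'Hôpital's rule and (2),

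$$\lim\frac{u'}{u^p}=\lim\frac{(Su')'}{(Su^p)'}=\lim\frac{-1}{m\coth r+p\,u'/u}=-\frac1m .$$

Hence $(u^{1-p})'\to\frac{p-1}m$, and so $u^{1-p}/r\to\frac{p-1}m$. Finally, $u''/u'=-m\coth r-u^p/u'\to0$. Thus $u$ is slow. ∎

**Proof of (B).** By (4) and (6), $P$ is negative and nonincreasing for $r>0$. At a zero of $u$ we would have $P=e^t\dot u^2\ge0$, so $u$ is positive. By (8) it is not fast, so it is slow. ∎

**Proof of (D).** Now $P$ is positive and nondecreasing for $r>0$. In particular, all zeros are simple. If $u\ne0$ for all large $t$, then $V\to\infty$ by (3) and (4). So eventually $\dot\xi\ge(\xi-\frac12)^2+1$, and $\xi$ blows up in finite time, a contradiction.

Thus $u$ changes sign infinitely often, and has positive maxima and negative minima at arbitrarily large $r$. At those with $r\ge1$,

$$0<P|_{r=1}\le P=\tfrac2{p+1}hS|u|^{p+1}\le 2e^{mr}|u|^{p+1}.$$

This gives both inequalities in (D). ∎

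## 4. Proof of (C)

Let $1<p<p_*$, and let $N(\alpha)$ be the number of zeros of $u_\alpha$. Define $t_*$ by $1+4\kappa(t_*)=p$.

By (6), $P$ strictly increases from $0$ on $(-\infty,t_*)$ and strictly decreases afterwards. It is positive at every zero of $u$, and it tends to $0$ if $u$ is fast. Hence $P>0$ up to any zero, and everywhere if $u$ is fast. Put

$$Q=\dot u^2+u\dot u+h^2|u|^{p+1}.$$

Then $Q=u^2\dot\xi$ where $u\ne0$, and $Q\ge e^{-t}P$. Therefore

$$Q>0\ \text{ up to any zero of }u,\ \text{ and on all of }\mathbb R\text{ if }u\text{ is fast.} \tag{9}$$

**Lemma 2 (nearby solutions).** *Let $N(\alpha)=k$. For all $\beta$ close to $\alpha$:*

- *either $N(\beta)=k$, or $N(\beta)=k+1$ and $u_\beta$ is slow;*
- *if $u_\alpha$ is slow, then $N(\beta)=k$ and $u_\beta$ is slow.*

*Proof.* Since $h\le1$ and $F$ decreases, there is $F_0>0$ such that, for any solution, $F(T)<F_0$ implies $V<\frac14$ on $[T,\infty)$. Choose $T$ beyond the zeros of $u_\alpha$ with $F(T)<F_0$. If $u_\alpha$ is slow, also require $\xi(T)<\frac12$.

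For $\beta$ near $\alpha$ these inequalities persist, and $u_\beta$ has exactly $k$ zeros in $(-\infty,T]$. If $u_\beta$ has a further zero, Lemma 1 shows that it is the last one and that $\xi<\frac12$ afterwards, so $u_\beta$ is slow. If $u_\alpha$ is slow, apply Lemma 1 to $u_\beta$ at $T$ itself. ∎

**Lemma 3 (large data).** *Let $I\subset(-\infty,t_*)$ be a compact interval of length $4\pi k$. For all large $\alpha$, the solution $u_\alpha$ has at least $k$ zeros in $I$. Consequently, $N(\alpha)\to\infty$ and $r_\alpha\to0$ as $\alpha\to\infty$.*

*Proof.* Here $c$ and $C$ are positive constants independent of $\alpha$. Since $F$ decreases, $|u'|\le\alpha^{(p+1)/2}$. So $u\ge\alpha/2$ for $r\le\varepsilon:=\frac12\alpha^{(1-p)/2}$. For large $\alpha$, (6) and $S\ge r^{n-1}$ give

$$\min_IP\ \ge\ P|_{r=\varepsilon}\ \ge\ c\,\alpha^{p+1}\varepsilon^n=2^{-n}c\,\alpha^{\frac{(n+2)-(n-2)p}{2}}\longrightarrow\infty .$$

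Write $(u,-\dot u)=\rho(\cos\theta,\sin\theta)$. On $I$ we have $P\le C(\rho^2+\rho^{p+1})$, so $\rho\to\infty$ uniformly on $I$. Also, on $I$,

$$\rho^2\dot\theta=\dot u^2-u\ddot u=Q\ \ge\ \tfrac12\rho^2+\big(h^2|u|^{p+1}-u^2\big)\ \ge\ \tfrac12\rho^2-C .$$

Thus $\dot\theta\ge\frac14$ on $I$ for large $\alpha$. So $\theta$ increases by at least $k\pi$ on $I$, which gives $k$ zeros. The last assertion follows because $I$ can be arbitrarily long and arbitrarily far to the left. ∎

**Lemma 4 (comparison).** *Let $u=u_\alpha$ and $v=u_\beta$ with $0<\beta<\alpha$. Suppose that either*

*(a) $u$ has its first zero at $t=T$; or*

*(b) $u$ is positive and fast, and $T=\infty$.*

*Then $v>0$ and $\xi_v<\xi_u$ on $(-\infty,T)$. In case (a), $v(T)>0$. In case (b), $v$ is slow.*

*Proof.* As $t\to-\infty$ we have $\xi_v/\xi_u\to(\beta/\alpha)^{p-1}<1$. Let $J=(-\infty,b)$, with $b\le T$, be the maximal such interval on which $v>0$ and $\xi_v<\xi_u$. On $J$ we have $\xi_v>0$ by (2), and $\dot\xi_u>0$ by (9). So

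$$\xi_u(\sigma(t))=\xi_v(t)$$

defines a $C^1$ function $\sigma$ on $J$, with $\sigma(t)<t$.

*Step 1: a differential inequality.* Put

$$x=\xi_v(t),\qquad w=\dot\xi_u(\sigma)>0,\qquad E=V_u(\sigma)-V_v(t).$$

The first equation in (7) gives $V_u(\sigma)=w+x(1-x)$ and $w\dot\sigma=\dot\xi_v=w-E$. Hence

$$\dot\sigma=1-\frac Ew,\qquad \dot\sigma\,V_u(\sigma)-V_v(t)=-\frac{x(1-x)}{w}\,E. \tag{10}$$

The second equation in (7) gives

$$\dot E=\big(2\kappa(\sigma)-(p-1)x\big)\big(\dot\sigma\,V_u(\sigma)-V_v(t)\big)+2\big(\kappa(\sigma)-\kappa(t)\big)V_v(t).$$

The last term is positive, since $\sigma<t$ and $\kappa$ strictly decreases. Therefore

$$\dot E>\gamma E,\qquad \gamma=\frac{x(1-x)}{w}\,\big((p-1)x-2\kappa(\sigma)\big). \tag{11}$$

*Step 2: $E>0$ on $J$.* As $t\to-\infty$ we have $E\to0$ and $x\to0^+$, so $\gamma<0$ near $-\infty$. Suppose $E(t_0)\le0$. By (11), $E\exp(-\int_{t_0}^t\gamma)$ is strictly increasing, so $E<0$ on $(-\infty,t_0)$. Then $\dot E>\gamma E>0$ near $-\infty$. But a negative increasing function cannot tend to $0$ at $-\infty$.

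*Step 3: $b=T$.* There is nothing to prove if $b=\infty$, so let $b<\infty$. By (10) and Step 2, the positive lag $t-\sigma(t)$ increases. So there is $\delta>0$ with $0<\xi_v(t)\le\xi_u(b-\delta)$ for $t\in J$ near $b$. Thus $\xi_v$ stays bounded, and $v(b)>0$. If $b<T$, then also $\xi_v(b)<\xi_u(b)$, contradicting maximality. So $b=T$, and case (a) is proved.

*Step 4: in case (b), $v$ is slow.* Suppose $v$ is fast. Then $x\to1^-$ as $t\to\infty$. Hence $\sigma\to\infty$ and $\kappa(\sigma)\to0$, so $\gamma>0$ for large $t$. By (11), the positive function $E$ is eventually increasing. This contradicts $E<V_u(\sigma)\to0$. ∎

**Proof of (C3).** Since $|u_\alpha|\le\alpha$, for small $\alpha$ we have $V<\frac14$ everywhere. Lemma 1, applied near $t=-\infty$, shows that $u_\alpha$ is then positive and slow. Together with Lemma 3, this gives

$$\alpha_k:=\inf\{\alpha>0:N(\alpha)>k\}\in(0,\infty)\qquad(k\ge0).$$

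Every neighbourhood of $\alpha_k$ contains points with $N\le k$ and points with $N>k$. By Lemma 2, this forces $N(\alpha_k)=k$ and $u_{\alpha_k}$ to be fast. It also gives slow solutions with exactly $k+1$ zeros, for values of $\alpha>\alpha_k$ arbitrarily close to $\alpha_k$. By Lemma 2 again, each such value lies in an open interval of such values. Finally, $N(\alpha)\to\infty$ by Lemma 3. ∎

**Proof of the statement on $U$ and of (C1).** The solution $U=u_{\alpha_0}$ is positive and fast, and it is decreasing by (2). By Lemma 4(b), every solution starting below a positive fast solution is positive and slow. In particular, $U$ is the only positive fast solution.

For $\alpha<\alpha_0$, the same lemma gives $\frac{d}{dt}\log(u_\alpha/U)=\xi_U-\xi_{u_\alpha}>0$. The quotient $u_\alpha/U$ therefore increases strictly from $\alpha/\alpha_0<1$ to $\infty$, and equals $1$ exactly once. ∎

**Proof of (C2).** Any positive solution with $\alpha>\alpha_0$ would be slow, by the uniqueness of $U$. So Lemma 2 shows that $\{N=0\}$ and $\{N>0\}$ are both open in $(\alpha_0,\infty)$. The second set is nonempty, so it is the whole interval.

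The first zero $r_\alpha$ is continuous in $\alpha$ because it is simple, and it is strictly decreasing by Lemma 4(a). It tends to $0$ as $\alpha\to\infty$ by Lemma 3. It tends to $\infty$ as $\alpha\downarrow\alpha_0$ by continuous dependence, since $U>0$. ∎

The proof of the Theorem is complete.

## 5. A complement

In [BGGV, §3] the authors ask whether $N$ is nondecreasing, and conjecture that the solutions at which it jumps have finite energy. Both statements follow by continuing the comparison of Lemma 4 through the zeros. Results of this type are known for weighted Euclidean equations [Y], and we claim only the short proof.

**Proposition.** *Let $1<p<p_*$. Then $\alpha_0<\alpha_1<\cdots\to\infty$, and the $u_{\alpha_k}$ are the only fast solutions with $\alpha>0$. For $\alpha_k<\alpha<\alpha_{k+1}$, the solution $u_\alpha$ is slow with exactly $k+1$ zeros.*

*Proof.* Suppose that $u=u_\alpha$ and $v=u_\beta$, with $\beta<\alpha$, are both fast with $k$ zeros. Use the polar coordinates of Lemma 3, with $\theta(-\infty)=0$. By (9), both angles increase with positive derivative from $0$ to $k\pi+\frac\pi4$. So $\theta_u(\sigma(t))=\theta_v(t)$ extends the function $\sigma$ of Lemma 4 to $\mathbb R$.

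With $R=h^2\rho^{p-1}$ we have $V=R|\cos\theta|^{p-1}$, and (5) becomes

$$\dot\theta=\sin^2\theta-\sin\theta\cos\theta+R|\cos\theta|^{p+1},$$

$$\dot R/R=2\kappa+(p-1)\sin\theta\,\big(R|\cos\theta|^{p-1}\cos\theta-\cos\theta-\sin\theta\big).$$

Let $D=\log R_u(\sigma)-\log R_v(t)$. Near $-\infty$ we have $\sigma<t$ and $D>0$, by the proof of Lemma 4. While $D\ge0$, the first equation gives $\dot\sigma\le1$, so $\sigma<t$ persists. At a first zero of $D$ we would have $\dot\sigma=1$ and $\dot D=2\kappa(\sigma)-2\kappa(t)>0$, which is impossible.

So $D>0$ and $\sigma<t$ on $\mathbb R$. Beyond the zeros of $v$ we therefore have $E>0$ and (11), and Step 4 of Lemma 4 gives a contradiction.

Thus the $u_{\alpha_k}$ are the only fast solutions. The sequence $\alpha_k$ is nondecreasing by definition, and its terms are distinct since $N(\alpha_k)=k$. It is unbounded because $N$ is locally bounded, by Lemma 2. On $(\alpha_k,\alpha_{k+1})$ all solutions are slow, so $N$ is constant there by Lemma 2. By the proof of (C3), the constant is $k+1$. ∎
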